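# A short proof that Lévy–Montague reflection is $\Pi^1_1$-conservative over $\mathsf{RCA}_0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pakhomov proved that $\mathsf{WKL}_0$ with the Lévy–Montague reflection scheme is $\Pi^1_1$-conservative over $\mathsf{RCA}_0$, using an $\omega_1$-tower of forcing extensions. We deduce this from textbook facts about $\mathsf{WKL}_0$ by one application of the Baire category theorem. In a generic model of $\mathsf{WKL}_0$, every definable class is a union of projections of $\Pi^0_1$ classes. This makes the coded models that $\mathsf{WKL}_0$ already provides into elementary submodels. Two supplements recover Pakhomov's model extension theorem and show that the conservation theorem is provable in $\mathsf{PRA}$, which answers a question of his.

## 1. Introduction

In second-order arithmetic, a set $K$ codes the $\omega$-model whose sets are the *sections* $(K)_i=\{m:\langle i,m\rangle\in K\}$. Write $X\mathrel{\dot\in}K$ if $X$ is a section of $K$. Write $\varphi^K$ for the formula $\varphi$ with its set quantifiers restricted to sections of $K$. The reflection scheme $\mathsf{Rfn}$ consists of the sentences

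$$\forall\vec P\,\exists K\,\Bigl(\vec P\mathrel{\dot\in}K\ \wedge\ \forall\vec x\,\forall\vec X\mathrel{\dot\in}K\,\bigl(\varphi(\vec P,\vec x,\vec X)\leftrightarrow\varphi^K(\vec P,\vec x,\vec X)\bigr)\Bigr)$$

for all formulas $\varphi$. The main theorem of [P] is the following.

**Theorem A (Pakhomov).** *$\mathsf{WKL}_0+\mathsf{Rfn}$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0$. Hence its first-order part is $\mathrm I\Sigma_1$.*

Pakhomov derives it from a model extension theorem.

**Theorem B (Pakhomov).** *Every countable model of $\mathsf{RCA}_0$ extends, with the same first-order part, to a model of $\mathsf{WKL}_0+\mathsf{Rfn}$.*

**The previous proof.** To our knowledge, the only previous proof is the one in [P, §5]. It has three parts.

1. A forcing construction adds to a countable model a set whose sections are *exactly* the old sets. This involves a forcing relation, an analysis of its complexity, preservation of induction and a truth lemma.
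2. That construction is alternated with Harrington's theorem $\omega_1$ times.
3. A Löwenheim–Skolem argument along the resulting tower gives reflection.

The weakest metatheory obtained there is $\mathsf{PRA}+1\text{-Con}(\mathsf Z_2)$. Pakhomov asks whether Theorem A is finitistically provable, and whether the associated speed-up is primitive recursively bounded [P, §7].

**What is new.** Section 3 proves Theorem A with two short lemmas. It needs no forcing relation, exact coding, induction-preservation argument or transfinite iteration. Harrington's theorem is applied once.

The saving comes from not having to add the reflecting models. The theory $\mathsf{WKL}_0$ already provides coded models that are correct about the solvability of $\Pi^0_1$ conditions. We show that in a generic model of $\mathsf{WKL}_0$, all of these that contain one fixed parameter are fully elementary. Their existence is a textbook fact. Since Pakhomov's proof does not use it, we include its short proof in the appendix.

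Sections 4 and 5 are not needed for Theorem A. Section 4 obtains Theorem B with one more lemma. Section 5 makes the argument syntactic and answers both questions above.

**Theorem C.** *Theorem A is provable in $\mathsf{PRA}$. In particular, a primitive recursive function transforms $(\mathsf{WKL}_0+\mathsf{Rfn})$-proofs of $\Pi^1_1$ sentences into $\mathsf{RCA}_0$-proofs.*

**Sources of the ideas.** Lemma 2 is a Baire category form of Robinson's finite forcing [BR], with $\Pi^0_1$ formulas treated as atomic and the numbers held fixed. Symmetric generic models of $\mathsf{WKL}_0$ were used to control definability by Simpson [S2, S3] and by Simpson, Tanaka and Yamazaki [STY]. Automatic elementarity of coded models was known for $\mathsf{WKL}_0^*+\neg\mathrm I\Sigma^0_1$, by Fiori-Carones, Kołodziejczyk, Wong and Yokoyama [FKWY]. It gives reflection in that theory [P, §4].

## 2. Textbook facts

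Structures are written $(M,S)$, where $S$ is a family of subsets of $M$. We use Cantor's pairing function. It makes no difference whether the language has a symbol for exponentiation.

A $\Pi^0_1$ formula is a bounded formula preceded by zero or more universal number quantifiers. We pass to prenex forms without comment. Thus $\Pi^0_1$ formulas are closed under conjunction. They include $X=Y$, which abbreviates $\forall x\,(x\in X\leftrightarrow x\in Y)$.

**(F1) Harrington's theorem** [S1, Theorem IX.2.1]. Every countable model of $\mathsf{RCA}_0$ extends, with the same first-order part, to a countable model of $\mathsf{WKL}_0$.

**(F2) Strict $\beta$-models** [S1, Theorem VIII.2.6]. $\mathsf{WKL}_0$ proves that any finitely many sets are sections of a *strict $\beta$-model*. This is a set $K$ with the following property: if $\pi(\vec Y)$ is a $\Pi^0_1$ formula whose set parameters are sections of $K$, and $\exists\vec Y\,\pi(\vec Y)$ holds, then some tuple of sections of $K$ satisfies $\pi$.

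**(F3) The form of the axioms.** $\mathsf{WKL}_0$ is axiomatized by sentences

$$\forall\vec x\,\forall\vec X\,(\pi\to\exists\vec y\,\exists\vec Y\,\pi'),\qquad \pi,\pi'\in\Pi^0_1.\tag{$*$}$$

Indeed, it is axiomatized by the universal basic axioms, $\Sigma^0_1$ induction and $\Sigma^0_1$ separation. This follows from [S1, Lemma IV.4.4], since separation implies $\Delta^0_1$ comprehension. For $\Sigma^0_1$ formulas $\sigma(x)=\exists w\,\theta(x,w)$ and $\tau(x)$, the two schemes can be written as

$$\theta(0,w)\wedge\neg\sigma(b)\ \to\ \exists y\,\exists z\,\bigl(\theta(y,z)\wedge\neg\sigma(y+1)\bigr),$$

$$\forall x\,\neg(\sigma(x)\wedge\tau(x))\ \to\ \exists Y\,\forall x\,\bigl((\sigma(x)\to x\in Y)\wedge(\tau(x)\to x\notin Y)\bigr).$$

**(F4) Baire category** [K, §§3 and 8]. A nonempty $G_\delta$ subspace of Cantor space is not meager in itself. Each of its Borel subsets differs from an open subset by a meager set.

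## 3. Proof of Theorem A

Let $\mathcal N=(M,S)$ and $A\in S$. An *$A$-formula* is a formula whose only parameters are $A$ and elements of $M$.

**Definition.** $\mathcal N$ is *local over $A$* if, whenever $\varphi(\vec X)$ is an $A$-formula and $\mathcal N\models\varphi(\vec B)$, there is a $\Pi^0_1$ $A$-formula $\pi(\vec X,\vec Y)$ such that

$$\mathcal N\models\exists\vec Y\,\pi(\vec B,\vec Y)\qquad\text{and}\qquad\mathcal N\models\forall\vec X\,\forall\vec Y\,\bigl(\pi(\vec X,\vec Y)\to\varphi(\vec X)\bigr).$$

**Lemma 1.** *If $\mathcal N\models\mathsf{WKL}_0$ is local over $A$, then $\mathcal N\models\mathsf{Rfn}$.*

*Proof.* Given $\vec P$, use (F2) in $\mathcal N$ to find a strict $\beta$-model $K$ with $A,\vec P\mathrel{\dot\in}K$. We show by the Tarski–Vaught test that $K$ codes an elementary submodel of $\mathcal N$. The two structures have the same numbers, so only set quantifiers need checking.

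Suppose $\mathcal N\models\varphi(\vec B,C)$, where $\varphi$ is an $A$-formula and $\vec B\mathrel{\dot\in}K$. Let $\pi$ be given by locality for the tuple $(\vec B,C)$. Then $\exists X\,\exists\vec Y\,\pi(\vec B,X,\vec Y)$ holds, and its set parameters are sections of $K$. Hence $\pi(\vec B,C',\vec D)$ holds for some $C',\vec D\mathrel{\dot\in}K$. By the choice of $\pi$, we have $\mathcal N\models\varphi(\vec B,C')$. ∎

**Lemma 2.** *Let $(M,S)\models\mathsf{WKL}_0$ be countable and let $A\in S$. There is a countable model $(M,S')\models\mathsf{WKL}_0$ that contains $A$ and is local over $A$.*

*Proof.* A *list* is a sequence $G=(G_i)_{i\in\omega}$ of arbitrary subsets of $M$. It determines the structure $\mathcal N_G=(M,\{G_i:i\in\omega\})$, in which we interpret a new constant $c_i$ as $G_i$. In this proof, sentences may mention $A$, the elements of $M$ and the $c_i$. There are countably many sentences.

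Let $\Omega$ be the set of lists $G$ such that $\mathcal N_G\models\mathsf{WKL}_0$, the set $A$ occurs in $G$, and every entry of $G$ occurs infinitely often. Listing $S$ with repetitions shows that $\Omega\neq\emptyset$.

*Step 1: the topology.* Let $\Pi$ be the set of $\Pi^0_1$ sentences. Identify each list with the truth assignment $v\in2^\Pi$ that it induces. We claim that $\Omega$ is $G_\delta$ in the Cantor space $2^\Pi$.

An assignment $v$ comes from a list exactly when it satisfies Tarski's clauses:

- it is correct on atomic sentences without the $c_i$, and $v(t\in c_i)=v(m\in c_i)$ whenever the closed term $t$ has value $m$;
- it respects the Boolean connectives on bounded sentences;
- its value on a sentence beginning with a number quantifier, bounded or not, is the minimum (for $\forall$) or maximum (for $\exists$) of its values on the instances.

Indeed, by induction on sentences, such a $v$ is induced by the list $G_i=\{m:v(m\in c_i)=1\}$. Each clause of the first two kinds is clopen. Each clause of the third kind is the intersection of a closed set and an open set. So the lists form a $G_\delta$ set.

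Membership in $\Omega$ imposes countably many further requirements:

- $\bigvee_j c_j=A$;
- $\bigvee_{j>i}c_j=c_i$, for each $i$;
- each instance of an axiom $(*)$, with the existential quantifiers written as a disjunction over elements of $M$ and constants $c_j$.

Each requirement has the form $\bigvee_l\pi_l$ or $\pi\to\bigvee_l\pi_l$ with $\pi,\pi_l\in\Pi$, and is therefore open. This proves the claim.

*Step 2: a generic list.* For every sentence $\psi$, the set $[\psi]=\{G\in\Omega:\mathcal N_G\models\psi\}$ is Borel, because quantifiers of both sorts amount to countable unions and intersections. By (F4), choose an open set $O_\psi\subseteq\Omega$ such that $[\psi]\mathbin\triangle O_\psi$ is meager in $\Omega$. Let $E$ be the union of these countably many meager sets.

A *rearrangement* of $G$ is a list obtained by permuting finitely many of its entries. There are countably many such permutations. Each acts on $\Omega$ as a homeomorphism, since it only permutes the coordinates of $2^\Pi$. So by (F4) there is $G\in\Omega$ with no rearrangement in $E$. For every rearrangement $H$ of $G$ and every sentence $\psi$, we then have

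$$\mathcal N_H\models\psi\iff H\in O_\psi.\tag{1}$$

All these $H$ list the same family $S'$. Put $\mathcal N=(M,S')$. Since every entry of $G$ occurs infinitely often, every finite tuple from $S'$ is an initial segment of some rearrangement of $G$.

*Step 3: locality.* Suppose $\mathcal N\models\varphi(B_0,\dots,B_{k-1})$, and let $\psi$ be $\varphi(c_0,\dots,c_{k-1})$. Take a rearrangement $H$ beginning with $\vec B$. By (1), $H\in O_\psi$, so some basic neighbourhood of $H$ lies in $O_\psi$.

This neighbourhood is defined by finitely many $\Pi^0_1$ sentences and negations of $\Pi^0_1$ sentences. Shrink it by replacing each negation $\neg\forall\vec x\,\theta(\vec x)$ with a bounded instance $\neg\theta(\vec m)$ true of $H$. Taking the conjunction gives one $\Pi^0_1$ sentence $\pi(c_0,\dots,c_{n-1})$, with $n\ge k$, such that

$$H\in[\pi]\subseteq O_\psi.$$

Since $H\in[\pi]$, we have $\mathcal N\models\exists\vec Y\,\pi(\vec B,\vec Y)$. Now suppose $\mathcal N\models\pi(C_0,\dots,C_{n-1})$. A rearrangement beginning with $\vec C$ lies in $[\pi]$, hence in $O_\psi$. By (1), $\mathcal N\models\varphi(C_0,\dots,C_{k-1})$. So $\pi$ is as required. ∎

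**Proof of Theorem A.** Suppose $\mathsf{RCA}_0\nvdash\forall X\,\theta(X)$, where $\theta$ is arithmetical. Take a countable model $(M,S)\models\mathsf{RCA}_0$ and $A\in S$ with $\neg\theta(A)$. By (F1) we may assume that $(M,S)\models\mathsf{WKL}_0$.

Lemmas 2 and 1 give a model $(M,S')\models\mathsf{WKL}_0+\mathsf{Rfn}$ containing $A$. It satisfies $\neg\theta(A)$, since this statement depends only on $M$ and $A$. Hence $\mathsf{WKL}_0+\mathsf{Rfn}\nvdash\forall X\,\theta(X)$.

The last assertion follows because the first-order part of $\mathsf{RCA}_0$ is $\mathrm I\Sigma_1$ [S1, §IX.1]. ∎

## 4. Supplement: the extension theorem

Lemma 2 retains one prescribed set $A$. To retain all of $S$, we first put its members among the sections of a single set. We use the partial order of Pakhomov's coding lemma [P, §5.2], with a direct argument in place of his forcing relation.

**Lemma 3.** *Let $(M,S)\models\mathsf{RCA}_0$ be countable. There is $A\subseteq M$ such that every member of $S$ is a section of $A$, and $M$ satisfies $\Sigma^0_1$ induction with parameter $A$.*

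*Proof.* A $\Sigma^0_1$ statement true of a set $X\subseteq M$ has a *use* $u\in M$: it remains true of every set that agrees with $X$ below $u$. To find $u$, fix the existential witnesses and bound the terms in the matrix. Write $X\equiv_aY$ if $(X)_i=(Y)_i$ for all $i<a$. This implies that $X$ and $Y$ agree below $a$.

Starting from $A_0=\emptyset$ and $a_0=0$, we choose $A_n\in S$ and nondecreasing $a_n\in M$, for $n\in\omega$, with $A_{n+1}\equiv_{a_n}A_n$. Each step performs one of the following countably many tasks.

*Task $(B,b)$, for $B\in S$ and $b\in M$.* Obtain $A_{n+1}$ by replacing section $a_n$ of $A_n$ with $B$. Take $a_{n+1}>\max(a_n,b)$.

*Task $(\sigma,b)$, for $b\in M$ and a $\Sigma^0_1$ formula $\sigma(x,X)$ with number parameters.* Let

$$D=\{x\le b:\ \exists X\in S\ (X\equiv_{a_n}A_n\wedge\sigma(x,X))\}.$$

By the existence of uses, it suffices to consider those $X$ whose sections from $a_n$ onward are given by one coded finite set. So $D$ is $\Sigma^0_1$-definable from $A_n$.

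If $D$ is empty, change nothing. Otherwise $D$ has a largest element $d$, by $\Sigma^0_1$ induction in $(M,S)$. Let $A_{n+1}$ be a witness $X$ for $d\in D$, and let $a_{n+1}\ge a_n$ exceed a use of $\sigma(d,A_{n+1})$.

The $a_n$ are cofinal in $M$, so there is a unique $A$ with $A\equiv_{a_n}A_n$ for all $n$. Every member of $S$ is a section of $A$.

To check induction, suppose that $\sigma(0,A)$ and $\neg\sigma(b,A)$ hold, and consider the step for $(\sigma,b)$. If $x\le b$ and $\sigma(x,A)$, then $\sigma(x,A_r)$ for all large $r$, so $x\in D$. In particular $D\ne\emptyset$, and the construction ensures $\sigma(d,A)$. Thus $d<b$. Since $d+1\notin D$, we get $\neg\sigma(d+1,A)$, as required. ∎

**Proof of Theorem B.** Given $(M,S)$, take $A$ from Lemma 3. The sets $\Delta^0_1$-definable over $M$ from $A$ form a countable model of $\mathsf{RCA}_0$ [S1, Lemma IX.1.8]. By (F1) and Lemmas 2 and 1, there is $(M,S')\models\mathsf{WKL}_0+\mathsf{Rfn}$ with $A\in S'$. All sections of $A$ belong to $S'$, so $S\subseteq S'$. ∎

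## 5. Supplement: a finitistic version

To prove Theorem C we replace the category argument by the corresponding forcing translation. We use two more known results.

**(F5)** [S1, Lemma VIII.2.4]. If $\pi$ is $\Pi^0_1$, then $\exists Y\,\pi$ is equivalent in $\mathsf{WKL}_0$ to a $\Pi^0_1$ formula. Moreover, $\mathsf{WKL}_0$ proves $\forall l\,\exists Y\,\forall n{<}l\ \pi(n,Y)\to\exists Y\,\forall n\,\pi(n,Y)$.

**(F6)** [A1, H]. The $\Pi^1_1$-conservativity of $\mathsf{WKL}_0$ over $\mathsf{RCA}_0$ is provable in $\mathsf{PRA}$, by an explicit translation of proofs.

Let $T$ be $\mathsf{WKL}_0$ in the language with a new set constant $A$. For each $k$, fix a universal $\Pi^0_1$ formula $U_k(e,X_1,\dots,X_k)$ of this language. Thus, for every $\Pi^0_1$ formula $\pi(\vec x,\vec X)$ with $k$ set variables, $T$ proves $\forall\vec x\,\exists e\,\forall\vec X\,(\pi\leftrightarrow U_k(e,\vec X))$. Let $\mathsf{Loc}$ consist of the universal closures of

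$$\varphi(\vec x,\vec X)\to\exists e\,\Bigl(U_k(e,\vec X)\wedge\forall\vec Y\,\bigl(U_k(e,\vec Y)\to\varphi(\vec x,\vec Y)\bigr)\Bigr).$$

The proof of Lemma 1, applied to the finitely many subformulas of a given formula, derives its reflection instance in $T+\mathsf{Loc}$. We now show, working in $T$, that the axioms of $T+\mathsf{Loc}$ are forced. Statements about formulas are schemes, and inductions on formulas are external. Number parameters are suppressed.

**Conditions.** Write $(Z)_{<n}=\{\langle i,m\rangle\in Z:i<n\}$. A *condition* is a pair $p=(e,n)$ with $n\ge1$ such that the class

$$\{Z:\ (Z)_0=A\ \wedge\ U_1(e,(Z)_{<n})\}$$

is nonempty. We identify $p$ with this class and write $q\le p$ for inclusion. The class $\{Z:(Z)_0=A\}$ is a condition.

*Names* are numbers. For a tuple of names $\vec\imath$, put

$$Z_{\vec\imath}=((Z)_{i_1},\dots,(Z)_{i_k}),\qquad p[\vec\imath\,]=\{Z_{\vec\imath}:Z\in p\}.$$

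We use three observations.

- **(a)** If $\pi$ is $\Pi^0_1$ and $\{Z\in p:\pi(Z_{\vec\imath})\}$ is nonempty, then this class is a condition, by universality of $U_1$.
- **(b)** The class $p[\vec\imath\,]$ is $\Pi^0_1$, by (F5).
- **(c)** Membership in $p=(e,n)$ is unaffected by changing a section $j\ge n$. Call such a $j$ *fresh* if it also differs from the other names under consideration.

**Forcing.** Take $\neg,\wedge,\forall$ as the primitive logical symbols, and define:

- for atomic $\alpha$, $p\Vdash\alpha(\vec\imath\,)$ iff $\alpha$ holds throughout $p[\vec\imath\,]$;
- $p\Vdash\varphi\wedge\psi$ iff $p$ forces both conjuncts;
- $p\Vdash\neg\varphi$ iff no $q\le p$ forces $\varphi$;
- $p$ forces a universal statement iff it forces all its instances, by numbers or names as appropriate.

The constant $A$ behaves exactly as the name $0$.

These are Kripke's clauses, so forcing persists to smaller conditions and is closed under intuitionistic logic. By (a), a condition forcing $\neg\neg\alpha$ for an atom $\alpha$ also forces $\alpha$. By the Gödel–Gentzen theorem, forcing in this language is therefore closed under classical logic; see [A2, §2].

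Call a statement *forced* if every condition forces it. By the clauses, $\varphi\to\psi$ is forced as soon as each condition forcing $\varphi$ has a subcondition forcing $\psi$.

**Claim 1.** *For $\pi\in\Pi^0_1$, we have $p\Vdash\pi(\vec\imath\,)$ iff $\pi$ holds throughout $p[\vec\imath\,]$.*

*Proof.* Induct on $\pi$. Atoms, conjunctions and universal number quantifiers are immediate. Negation is applied only to bounded formulas $\theta$. By the induction hypothesis and (a), some $q\le p$ forces $\theta(\vec\imath\,)$ iff some $Z\in p$ satisfies $\theta(Z_{\vec\imath})$. ∎

**Claim 2.** *For every formula $\varphi(\vec X)$, if $p\Vdash\varphi(\vec\imath\,)$ and $q[\vec\jmath\,]\subseteq p[\vec\imath\,]$, then $q\Vdash\varphi(\vec\jmath\,)$.*

*Proof.* Suppose $q[\vec\jmath\,]\subseteq p[\vec\imath\,]$, and let $j'$ be any name. Choose $i'$ fresh for $p$ and put

$$p'=\{Z\in p:\ Z_{\vec\imath,i'}\in q[\vec\jmath,j']\}.$$

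Every tuple $(\vec B,C)\in q[\vec\jmath,j']$ equals $Z_{\vec\imath,i'}$ for some $Z\in p$: choose $Z\in p$ with $Z_{\vec\imath}=\vec B$, and replace section $i'$ with $C$. By (a) and (b), $p'$ is therefore a condition, and

$$p'\le p,\qquad p'[\vec\imath,i']=q[\vec\jmath,j'],\qquad p'[\vec\imath\,]=q[\vec\jmath\,].\tag{2}$$

Now induct on $\varphi$. Atoms, conjunctions and number quantifiers are immediate.

Let $\varphi=\forall Y\,\psi$. Given $j'$, take $p'$ and $i'$ as in (2). Then $p'\Vdash\psi(\vec\imath,i')$, so $q\Vdash\psi(\vec\jmath,j')$ by the induction hypothesis.

Let $\varphi=\neg\psi$, and suppose that some $q'\le q$ forces $\psi(\vec\jmath\,)$. Applying (2) to $q'$ gives $p'\le p$ with $p'[\vec\imath\,]=q'[\vec\jmath\,]$. By the induction hypothesis $p'\Vdash\psi(\vec\imath\,)$, contradicting $p\Vdash\neg\psi(\vec\imath\,)$. ∎

**The axioms $(*)$ are forced.** Suppose that $p$ forces the premise $\pi(\vec\imath\,)$, and pick $Z\in p$. By Claim 1, $\pi(Z_{\vec\imath})$ holds. The axiom, used in $T$, gives $\vec y,\vec Y$ with $\pi'(Z_{\vec\imath},\vec y,\vec Y)$. Placing $\vec Y$ in fresh sections $\vec\jmath$ of $Z$ shows that

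$$\{W\in p:\ \pi'(W_{\vec\imath},\vec y,W_{\vec\jmath})\}$$

is nonempty. By (a) and Claim 1, it is a subcondition of $p$ forcing the conclusion.

**The scheme $\mathsf{Loc}$ is forced.** Suppose $p\Vdash\varphi(\vec\imath\,)$. By (b), choose $e$ such that $U_k(e,\cdot)$ defines $p[\vec\imath\,]$. By Claim 1, $p\Vdash U_k(e,\vec\imath\,)$. Any $q$ forcing $U_k(e,\vec\jmath\,)$ has $q[\vec\jmath\,]\subseteq p[\vec\imath\,]$ by Claim 1, and so forces $\varphi(\vec\jmath\,)$ by Claim 2. Thus $p$ forces the conclusion of the instance of $\mathsf{Loc}$, with witness $e$.

**Proof of Theorem C.** Let $\theta$ be arithmetical. A proof of $\forall X\,\theta(X)$ in $\mathsf{WKL}_0+\mathsf{Rfn}$ yields a proof of $\theta(A)$ in $T+\mathsf{Loc}$. This in turn yields a $T$-proof that $\theta(A)$ is forced.

By induction on formulas, $T$ proves that an arithmetical statement whose only set parameter is $A$ is forced by a given condition iff it is true. Hence $T\vdash\theta(A)$. Since $A$ is a new constant, $\mathsf{WKL}_0\vdash\forall X\,\theta(X)$. Now apply (F6).

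All the derivations used are produced by primitive recursion on formulas or on the given proof. The corresponding inductions verify in $\mathsf{PRA}$ that they are derivations. ∎

We make no claim about the exact rate of speed-up.

## Appendix: proof of (F2)

This is the standard argument of [S1, §VIII.2]. Work in $\mathsf{WKL}_0$, with given sets $P_0,\dots,P_{k-1}$.

Let $U(e,X,Y)$ be a universal $\Pi^0_1$ formula. In normal form it says that $Y$ is a path through a binary tree $T_e^X$, which is $\Delta^0_1$ uniformly in $e$ and $X$. Let $U^+(e,X,Y)$ be the $\Pi^0_1$ statement

> for every $l$, if $T^X_e$ has a node of length $l$, then $Y{\restriction}l\in T_e^X$.

This always has a solution $Y$. If the tree is infinite, take a path. Otherwise extend a longest node, if there is one. Moreover, if $U(e,X,\cdot)$ has a solution, then every solution of $U^+(e,X,\cdot)$ is one.

Let $R(n,K)$ be the $\Pi^0_1$ formula saying that $(K)_n=P_n$ if $n<k$, and that $U^+(e,(K)_{<n},(K)_n)$ holds if $n=k+\langle e,m\rangle$. It depends only on the sections up to $n$, and it can always be made true by changing section $n$. By (F5), the statement $\exists K\,\forall n{<}l\ R(n,K)$ is $\Pi^0_1$. So it holds for all $l$, by $\Pi^0_1$ induction. By (F5) again, some $K$ satisfies $R(n,K)$ for all $n$.

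Let $\pi(Y)$ be a solvable $\Pi^0_1$ formula with set parameters $(K)_{i_1},\dots,(K)_{i_r}$. Choose $e$ so that $U(e,X,Y)$ expresses $\pi$ with each $(K)_{i_s}$ replaced by $(X)_{i_s}$. Choose $m$ so that $n=k+\langle e,m\rangle$ exceeds all the $i_s$. Then $(K)_n$ satisfies $\pi$. Several unknowns are handled one at a time, using (F5) to quantify out the remaining ones. ∎
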